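\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\SNR}{\mathsf{SNR}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Unsourced Multiuser Sparse Regression Codes achieve the Minimum Error Probability below Capacity}
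\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In unsourced random access (U-RA), $K_a$ users send $B$-bit messages with one common codebook and the receiver returns a list of messages. Fengler, Jung and Caire showed, subject to a decoupling hypothesis, that a sparse regression code (SPARC) with an outer code has vanishing per-user error probability on the AWGN channel at sum-rates below the symmetric capacity. In this work we find the smallest error probability that any code can have below capacity, and we prove, without that hypothesis, that SPARCs attain it. For $B=o(K_a)$ and all parameters off one critical curve, the upper and lower bounds agree up to a factor $1+o(1)$. For longer messages they agree in the exponent, which gives the reliability function of U-RA in closed form. The optimum depends on the energy per user but not on the sum-rate. When $B$ is proportional to $\log K_a$, it is attained with a polynomial-time decoder.
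\end{abstract}

\section{Introduction}
Machine-type communication connects a large population of devices to one receiver. Each device is silent most of the time and has few bits to deliver when it wakes up, so scheduling can cost more than the data. Polyanskiy \cite{Pol} modelled this situation by unsourced random access (U-RA), in which all devices share a codebook and errors are counted per user. He also gave a random coding bound. The standard converses are Fano's inequality and a single-user bound for lists of size $K_a$, see \cite{And}.

Amalladinne et al.\ \cite{Ama} proposed to combine an inner compressed sensing code with an outer tree code. Fengler, Jung and Caire \cite{FJC} analysed the inner code as a multiuser version of the sparse regression codes (SPARCs) of \cite{Jos}. Their main theorem states that a concatenated code with vanishing error probability exists at every sum-rate below $\frac12\log_2(1+K_a\SNR)$. The argument takes its limits one after the other and uses a decoupling property of the posterior, which the journal version records as an unproved claim \cite[Claim 1]{FJC2}. It gives no rate of decay for the error probability, and the decoder is not efficient.

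For users with individual codebooks, the bounds of \cite{Zad} show that interference is almost free at small user densities, and spatial coupling gives efficient near-optimal schemes \cite{Hsi}. For one user with unlimited bandwidth the optimal error exponent is classical \cite{SGB,Wyn}, and Mulgund \cite{Mul} recently proved that the simplex code is exactly optimal. In sparse regression, bounds on the Hamming error were obtained in \cite{Ji,Nda,Gao}. Their lower bounds reduce to independent coordinates. This does not give the answer in U-RA, where the receiver knows the number of users and can gain in the exponent by using it.

Our main contribution is to replace the conclusion $P_e\to0$ of \cite{FJC} by $P_e=(1+o(1))P_e^{\rm opt}$, where $P_e^{\rm opt}$ is the minimum over all codes and decoders, and to evaluate this minimum. The result covers the scaling of \cite{FJC} and also messages of logarithmic length, for which the decoder runs in polynomial time. The exceptions are stated in Theorem \ref{thm:main}. The main difficulty is the converse. Revealing the other users' messages does not reduce U-RA to single-user decoding, because the receiver may spend several list entries on one user, and a code may make the errors of different users strongly dependent.

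Several of our tools are borrowed. For long messages we follow the pattern of the bound in \cite{Pol}, with Gallager's method \cite{Gal} and the expander inequality of \cite{Ber}. For short messages we couple the users by time offsets as in \cite{Tru}, and we refine the estimate by debiasing and thresholding as in \cite{Nda,Gao}. The refinement is analysed by the leave-one-out method, cf.\ \cite{Jav}. One case of the converse starts from the coordinatewise test of \cite{Ji,Nda}.

\section{System model}
Write $K=K_a$ and $M=2^B$. The messages $W_1,\dots,W_K$ are independent and uniform on $[1:M]$, and the receiver observes
\begin{equation}
\yv=\sum_{k=1}^K\xv_{W_k}+\zv,\qquad \zv\sim\mathcal N(0,\mathbf I_n).
\end{equation}
Every codeword satisfies $\|\xv_w\|^2\le E:=n\,\SNR$, and we put $a=\sqrt E$. The decoder returns a list $g(\yv)$ of at most $K$ messages. Let $N$ be the number of users $k$ with $W_k\notin g(\yv)$. As in \cite{FJC}, the per-user error probability is $P_e=\EE N/K$. Its infimum over all codes and decoders is $P_e^{\rm opt}$.

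We let $K,B\to\infty$ such that the sum-rate $S=KB/n$ and $E_b/N_0=E/(2B)$ tend to positive constants, and we assume that the limits
\begin{equation}
\theta=\lim\frac{\log_2K}{B}\in[0,1),\qquad q=\lim\frac{E}{2\ln M}=\frac{E_b}{N_0}\log_2e,\qquad p=\lim K\,\SNR
\end{equation}
exist. The regime of \cite[Theorem 1]{FJC} is $\theta=0$. With $h(x)=\ln(1+x)/x$, the capacity condition is
\begin{equation}\label{eq:cap}
(1-\theta)S<\tfrac12\log_2(1+p),\qquad\text{equivalently}\qquad q\,h(p)>1-\theta .
\end{equation}

Let $s_w$ be the number of users with message $w$, let $\Wc=\{w:s_w>0\}$, and put $D_0=K^2/(2M)$. Then $\EE(K-|\Wc|)\le D_0$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(K^{-C})$ for every $C$. For $\theta>0$ and any fixed $c>0$, Chernoff and union bounds show that w.o.p.
\begin{equation}\label{eq:coll}
K-|\Wc|=(1+o(1))D_0+O(K^c),\qquad \max_ws_w\le\ln K .
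\end{equation}
The letters $c,C$ denote positive constants that may change from line to line. We write $\phi$ and $Q$ for the standard normal density and tail. The ratio $\phi(t)/Q(t)$ is increasing and lies in $[t,|t|+1]$, so for $x\ge0$
\begin{equation}\label{eq:tail}
Q(t+x)\le e^{-tx-x^2/2}Q(t),\qquad Q(t-x)\le e^{(|t|+1)x}Q(t).
\end{equation}

\section{Coding Construction}
We use the concatenated codes of \cite{FJC}. An outer code maps the message $w$ to $L$ indices in $[1:2^J]$. These are represented by a vector $\mv_w\in\{0,1\}^{L2^J}$ with a single one in each of $L$ sections. The codeword is $\xv_w=\Am\mv_w$ for an inner matrix $\Am\in\RR^{n\times L2^J}$. We need two ensembles.

The \emph{flat ensemble} is used for $\theta=0$. Here $J=\lceil\alpha\log_2K\rceil$ with any prescribed $\alpha>1$, and $L=\lceil B/(R_0J)\rceil$ for a small constant outer rate $R_0$. The matrix $\Am$ has iid Gaussian entries, as in \cite{FJC}. The outer codewords are independent and uniform, and those that violate the energy constraint are discarded.

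The \emph{coupled ensemble} is used for $\theta>0$. Now $M$ is polynomial in $n$, so we take $L=1$ and $J=B$, and $\yv=\Am\sv+\zv$. Fix an integer $\omega$ and a power of two $\Lambda$. Form $\Lambda+\omega-1$ blocks of $n_0=\lfloor n/(\Lambda+\omega-1)\rfloor$ channel uses, and split the messages into $\Lambda$ classes of equal size. The \emph{window} of class $i$ consists of blocks $i,\dots,i+\omega-1$. The columns of $\Am$ are $\xv_w=a\gv_w/\|\gv_w\|$, where the $\gv_w$ are independent standard Gaussian vectors on the windows of their classes.

\section{Main Result}
The optimum is one of two expressions. Let $\Psi_M(x)=1-(1-x)^{M-1}$ and $X\sim\mathcal N(0,1)$, and define
\begin{equation}\label{eq:Pi}
\Pi_1=\EE\,\Psi_M(Q(a+X)),\qquad \Pi_2=Q(a-\tau),\quad\text{where}\quad MQ(\tau)=KQ(a-\tau)+D_0 .
\end{equation}
The first is the error probability of a single user with $M$ orthogonal signals. The second is the miss probability of a threshold test whose false alarms just fill the list entries left free by misses and collisions. Let
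\[
\mathcal R=\{(\theta,q):\ \theta<1/2,\ \sqrt q>1+\sqrt\theta\},
\]
and put $\Pi=\Pi_1$ in $\mathcal R$ and $\Pi=\Pi_2$ elsewhere. We call $(\theta,q)$ \emph{critical} if it lies in the closure of $\mathcal R$ but not in $\mathcal R$. Finally, let
\begin{equation}\label{eq:F}
F=\begin{cases}
q/2-1&\text{in }\mathcal R,\ q>4,\\
(\sqrt q-1)^2&\text{in }\mathcal R,\ q\le4,\\
\max\Big\{\dfrac{(q-1+\theta)^2}{4q},\ \big(\sqrt q-\sqrt{2-2\theta}\big)_+^2\Big\}&\text{outside }\mathcal R .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cap}. There are concatenated codes, from the flat ensemble if $\theta=0$ and from the coupled ensemble if $\theta>0$, with the following properties.
\begin{enumerate}
\item If $(\theta,q)$ is not critical and $B=o(K)$, then
\[
P_e=(1+o(1))P_e^{\rm opt}=(1+o(1))\Pi .
\]
\item If $\theta\ne1/2$, then without further assumptions both $P_e$ and $P_e^{\rm opt}$ equal $2^{-(F+o(1))B}$, and $F>0$.
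\item If $\theta>0$, the number of decoding operations is polynomial in $n$.
\end{enumerate}
\end{theorem}

The theorem follows from two achievability results and a converse.

\begin{theorem}\label{thm:long}
Let $\theta=0$ and $\alpha>1$, and assume \eqref{eq:cap}. For small enough $R_0$, the flat ensemble contains codes whose error probability under joint maximum-likelihood decoding is at most $e^{o(B)}\Pi_1$. It is at most $(1+o(1))\Pi_1$ if $B=o(K)$.
\end{theorem}

For short messages the receiver can compute the output of an interference-free channel, in all coordinates at once.

\begin{theorem}\label{thm:short}
Let $\theta>0$ and assume \eqref{eq:cap}. Draw $\Am$ from the coupled ensemble with suitable $\omega,\Lambda$. With $O(nM\log K)$ arithmetic operations one can compute from $(\Am,\yv)$ a vector $\vv\in\RR^M$ such that w.o.p.
\[
\max_w|av_w-as_w-G_w|\le K^{-c}.
\]
Here the $G_w$ are iid $\mathcal N(0,1)$ and independent of the messages.
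\end{theorem}

\begin{theorem}\label{thm:conv}
Let $q>1-\theta$ and let $(\theta,q)$ be non-critical. Every sequence of codes of energy at most $E$, of any blocklength, has $P_e\ge(1-o(1))\Pi$.
\end{theorem}

\begin{remark}
For $\theta=0$, condition \eqref{eq:cap} is that of \cite[Theorem 1]{FJC}, and no point satisfying it is critical. For $\theta=1/\alpha$ it is the threshold given for the optimal inner decoder in \cite[Theorem 2]{FJC}. It cannot be relaxed, since Fano's inequality gives $K[(1-P_e)\ln(M/K)-\ln2]\le\frac n2\ln(1+K\,\SNR)$. At fixed $E_b/N_0$ and $\theta$, the optimal exponent is therefore constant in $S$ up to capacity and then drops to zero.
\end{remark}

\begin{remark}
The single-user list converse $P_e\ge Q(a-Q^{-1}(K/M))$ has exponent $(\sqrt q-\sqrt{1-\theta})^2$. This exceeds $F$ whenever $\theta>0$ or $q>4$, so that bound is then exponentially loose.
\end{remark}

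We first evaluate \eqref{eq:Pi}. It is classical \cite[Ch.~8]{Gal} that $\Pi_1=M^{-F_1+o(1)}$ with
\begin{equation}\label{eq:F1}
F_1=\max_{0\le\rho\le1}\rho\Big(\frac q{1+\rho}-1\Big),
\end{equation}
which equals $F$ in $\mathcal R$. Comparing exponents in the equation for $\tau$ gives
\[
\frac\tau a\to\min\{u_A,u_C\},\qquad u_A=\frac{q+1-\theta}{2q}<1,\qquad u_C=\sqrt{\frac{2-2\theta}q}.
\]
Hence $\Pi=M^{-F+o(1)}$ everywhere. Put $\gamma=q(1-u_A)^2$, so that $qu_A^2=\gamma+1-\theta$ and $\sqrt q=\sqrt\gamma+\sqrt{\gamma+1-\theta}$. The non-critical points fall into four cases:
\begin{itemize}
\item[(a)] $\gamma<\theta$ and $\gamma\le1-\theta$. Here $\Pi=\Pi_2=M^{-\gamma+o(1)}$ and $K\Pi_2\ge K^c$.
\item[(b)] $\theta>1/2$ and $\gamma>1-\theta$. Here $\Pi=\Pi_2$, $u_C<u_A$ and $MQ(\tau)\sim D_0\ge K^c$.
\item[(c)] $(\theta,q)\in\mathcal R$ and $q\le4$. Here $1/\sqrt q<u_A$.
\item[(d)] $(\theta,q)\in\mathcal R$ and $q>4$.
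\end{itemize}
We also need a stability property of $\Pi_1$. Let $\kappa\ge1$ and $M\le M'\sim M$, and let $\pi:\RR\to[0,1]$ satisfy $\pi(x)\le\kappa Q(a+x)$ for $|x|\le2a$. The function $\Psi_M(x)$ is concave in each of $x$ and $M-1$, and vanishes when either does. Since $\Pi_1\ge Q(a/\sqrt2)$, it follows that
\begin{equation}\label{eq:stab}
\EE\,\Psi_{M'}(\pi(X))\le\kappa\frac{M'-1}{M-1}\Pi_1+2e^{-2E}=(1+o(1))\kappa\Pi_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\theta=0$, condition \eqref{eq:cap} gives $q>1$. Thus $(\theta,q)\in\mathcal R$, and Theorems \ref{thm:long} and \ref{thm:conv} apply.

For $\theta>0$, list the $K$ largest entries of the vector $\vv$ of Theorem \ref{thm:short}. Put $Y_w=as_w+G_w$ and $\xi=2K^{-c}$. We average over the ensemble and ignore events whose probability decays faster than every power of $K$. If user 1 is missed, some $w\notin\Wc$ has $G_w\ge a+G_{W_1}-\xi$. By \eqref{eq:tail} and \eqref{eq:stab},
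\begin{equation}\label{eq:always}
P_e\le(1+o(1))\Pi_1 .
\end{equation}

In cases (a) and (b), let $H=MQ(\tau)\ge K^c$ and $\tau'=\tau+\delta/a$ for a fixed $\delta>0$. By \eqref{eq:coll}, \eqref{eq:tail} and Chernoff's bound, the following hold w.o.p.:
\begin{itemize}
\item $|\Wc|\le K-D_0+o(H)$;
\item at least $K\Pi_2-o(H)$ messages with $s_w=1$ have $Y_w<\tau'$;
\item at most $(e^{-\delta\tau/a}+o(1))H$ messages with $s_w=0$ have $Y_w\ge\tau'$.
\end{itemize}
As $H=K\Pi_2+D_0$, fewer than $K$ messages have $Y_w\ge\tau'$. User 1 is therefore listed whenever $Y_{W_1}\ge\tau'+\xi$. This gives $P_e\le(e^{O(\delta)}+o(1))\Pi_2$ for every $\delta>0$. Some code is as good as the average, so Theorem \ref{thm:conv} settles all non-critical points.

At a critical point with $0<\theta<1/2$ we have $F=F_1=\theta$. The upper bound in part 2) is \eqref{eq:always}. For the lower bound, apply Theorem \ref{thm:conv} with energy $(1+\delta)E$ and let $\delta\to0$.
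\end{proof}

It remains to prove the three supporting theorems. We begin with achievability.

\begin{proof}[Proof of Theorem \ref{thm:long}]
Note that $E^2/n=\Theta(B/K)$ and $L=o(B)$. Choose $\xi\to0$ with $\xi\sqrt n\to\infty$, and with $\xi E\to0$ if $B=o(K)$. Let the entries of $\Am$ have variance $P'/L$, where $P'=(1-\xi)\SNR$. Each codeword violates the energy constraint with probability $o(1)$. By Markov's inequality, we can draw $M'\sim M$ outer codewords such that with probability $1-o(1)$ at least $M$ are admissible. We keep $M$ of those.

\emph{Expansion.} Fix a small $\epsilon>0$. In a sequence of outer codewords, call a symbol a repeat if it occurred earlier in the same section. The probability that some $j\le2K$ distinct messages produce more than $\epsilon jL$ repeats is at most
\[
\sum_{j\ge1}\big[M'2^L(2K/2^J)^{\epsilon L}\big]^j .
\]
This tends to zero if $R_0<\epsilon(1-1/\alpha)$. Outside this event, every $2K$-sparse $\dv$ satisfies
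\begin{equation}\label{eq:rip1}
\Big\|\sum_wd_w\mv_w\Big\|_1\ge(1-2\epsilon)L\|\dv\|_1 .
\end{equation}
Indeed, as in \cite{Ber}, order the messages by decreasing $|d_w|$. By partial summation the repeats have total weight at most $\epsilon L\|\dv\|_1$. Each coordinate of the sum is at least the weight of its first occurrence minus the weights of its repeats in absolute value.

\emph{Union bound.} The decoder picks the multiset of $K$ messages whose codeword sum is closest to $\yv$. For a multiset $T$, write $\xv_T$ and $\mv_T$ for the sums over $T$. Let $\mathcal E_t$ be the event that, for $T=\{W_1,\dots,W_t\}$, some multiset $T'$ of size $t$ disjoint from $T$ has $\|\zv+\xv_T-\xv_{T'}\|\le\|\zv\|$. Exchanging $t$ messages misses at most $t$ users. Therefore
\begin{equation}\label{eq:union}
P_e\le\sum_{t=1}^KK^{t-1}(M'/M)^t\,\PP(\mathcal E_t),
\end{equation}
where $\mathcal E_t$ is evaluated for the full code with $M'$ messages. It suffices to bound the ensemble average of the right side on the event \eqref{eq:rip1}.

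\emph{The terms $t\ge2$.} Fix $T$ and an outer code satisfying \eqref{eq:rip1}. Split $\mv_T-\mv_{T'}=\cv^+-\cv^-$ into positive and negative parts. These are integer vectors with disjoint supports and equal $\ell_1$-norms. So $\Am\cv^+$ and $\Am\cv^-$ are independent, with iid Gaussian entries of variances $P_\pm\ge(1-2\epsilon)tP'$.

Group the $T'$ by the value of $(\cv^+,\|\cv^-\|^2)$. Since $0\le\cv^+\le\mv_T$, there are at most $2^{tL}t^2L$ groups. For $\rho\in[0,1]$ and $\lambda=1/(1+\rho)$, one group contributes at most
\begin{align*}
&(M')^{t\rho}\,\EE\Big(\EE\big[e^{\lambda(\|\zv\|^2-\|\zv+\Am\cv^+-\Am\cv^-\|^2)/2}\,\big|\,\zv,\Am\cv^+\big]\Big)^\rho\\
&\quad=(M')^{t\rho}\Big[(1+\lambda P_-)^\rho\Big(\lambda+\rho\lambda\frac{1+\lambda P_+}{1+\lambda P_-}\Big)\Big]^{-n/2}
\le(M')^{t\rho}\big(1+\lambda(1-2\epsilon)tP'\big)^{-n\rho/2}.
\end{align*}
The last step is the AM--GM inequality with weights $\lambda$ and $\rho\lambda$. As $\ln K+L=o(B)$ and $h$ is decreasing, the $t$-th term of \eqref{eq:union} is at most $M^{-t(f(t/K)-o(1))}$, uniformly in $t$, where
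\[
f(x)=\max_{0\le\rho\le1}\rho\Big(\frac{(1-2\epsilon)q\,h(px)}{1+\rho}-1\Big).
\]
By \eqref{eq:cap} and \eqref{eq:F1}, we can fix $\epsilon,\delta>0$ with $f(1)>0$ and $f(\delta)\ge3F_1/4$. Splitting the sum at $t=\delta K$ bounds all terms with $t\ge2$ together by $M^{-3F_1/2+o(1)}=o(\Pi_1)$.

\emph{The term $t=1$.} Here we average over the unrestricted ensemble. Let $\xv=\xv_{W_1}$ and $X=\langle\zv,\xv\rangle/(\sqrt{P'}\|\zv\|)\sim\mathcal N(0,1)$. Let $\pi(X)$ be the probability, given $X$, that a fixed competitor $\xv'$ has $\langle\zv,\xv'-\xv\rangle\ge\|\xv'-\xv\|^2/2$. The competitors are iid given $\Am$, $\zv$ and $\mv_{W_1}$. Jensen's inequality therefore gives $\PP(\mathcal E_1)\le\EE\,\Psi_{M'}(\pi(X))$.

Let $r$ be the fraction of sections in which the two outer codewords agree. The analogue of $X$ for $\xv'$ is $rX+\sqrt{1-r^2}\,G$. The part of $\xv'-\xv$ orthogonal to $\zv$ has energy $2(1-r)P'\chi$. Here $G\sim\mathcal N(0,1)$, $\chi\sim\chi^2_{n-1}$, and $X,G,\chi,r,\|\zv\|$ are independent. Put $\Xi=\sqrt{1-\xi}\,\chi/(\sqrt n\|\zv\|)$. For $r<1$ the competitor can win only if
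\[
G\ge\sqrt{\tfrac{1-r}{1+r}}\,(a\Xi+X)\ge a+X-a(1-\Xi)_+-r|a+X| .
\]
By \eqref{eq:tail}, for $|X|\le2a$ we get $\pi(X)\le\kappa Q(a+X)$ with
\[
\kappa=\EE e^{12E(1-\Xi)_+}\cdot\EE e^{12Er}.
\]
This also covers $r=1$, because $e^{12E}Q(3a)\ge1$.

Chi-square tail bounds give $\PP(1-\Xi>\xi+x)\le Ce^{-cnx^2}$. So the first factor is $\exp O(\xi E+E/\sqrt n+E^2/n)$. Since $Lr$ is binomial, the second factor is at most $\exp(L2^{-J}e^{12E/L})$. As $E/L=O(R_0J)$, this is at most $e^{L/K}$ for small $R_0$. Thus $\kappa=e^{o(B)}$ always, and $\kappa\to1$ if $B=o(K)$. Now apply \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Here $E=\Theta(\ln K)$ and $n=\Theta(K\ln K)$. Put
\[
\sigma_j^2=1+\frac{jp(\Lambda+\omega-1)}{\Lambda\omega},\qquad\eta=\frac1\omega\sum_{j=1}^\omega\sigma_j^{-2}\le1 .
\]
For large $\omega$ and $\Lambda/\omega$, the Riemann sum $\eta$ is close to $h(p)$. By \eqref{eq:cap} we can fix $\omega$, $\Lambda$ and $\epsilon\in(0,1/8)$ with
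\begin{equation}\label{eq:margin}
(1-3\epsilon)^2\eta q>1-\theta .
\end{equation}
Let $\Dm_i$ be the diagonal matrix equal to $\sigma_j^{-2}$ on the $j$-th block of window $i$ and zero outside that window.

We use three standard properties of $\Am$. First, the moments of a spherical vector are dominated by the Gaussian ones, so
\begin{equation}\label{eq:subg}
\EE e^{\langle\xv_w,\uv\rangle}\le\exp\big(E\|\uv\|^2/(2\omega n_0)\big).
\end{equation}
Second, w.o.p., for all $\Dm\in\{\mathbf I,\Dm_1,\dots,\Dm_\Lambda\}$, all $\ln K\le k\le K$ and all $k$-sparse $\uv,\uv'$,
\begin{equation}\label{eq:rip}
|\uv^\top(\Am^\top\Dm\Am-\EE\Am^\top\Dm\Am)\uv'|\le CE\sqrt{k/K}\,\|\uv\|\|\uv'\| .
\end{equation}
Third, let $\rv_i^\circ$ be $\yv$ with the transmitted codewords of classes below $i$ removed. Then w.o.p.
\begin{equation}\label{eq:resid}
\|\Dm_i\rv_i^\circ\|^2\le(1+o(1))\eta\omega n_0 .
\end{equation}

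To check the last two properties, replace each $\|\gv_w\|$ by $\sqrt{\omega n_0}$. Then $\Am\uv$ has independent Gaussian entries of variance $O(E\|\uv\|^2/n)$. Bernstein's inequality, a net of size $e^{O(k\ln M)}$ and polarization give \eqref{eq:rip}, as in \cite{Bar}. In the $j$-th block of window $i$, the vector $\rv_i^\circ$ contains at most $j$ classes. Each class has $\sum s_w^2\sim K/\Lambda$ w.o.p., by \eqref{eq:coll} and Chernoff's bound. The entries in that block thus have variance at most $(1+o(1))\sigma_j^2$, which gives \eqref{eq:resid}. Restoring the norms rescales the columns by $1+O(\ln K/\sqrt n)$ w.o.p., and this preserves both bounds.

\emph{Successive cancellation.} For $i=1,\dots,\Lambda$, let $\rv_i=\yv-\sum\hat s_w\xv_w$, with the sum over classes below $i$. For $w$ in class $i$, set $\hat s_w=1$ if $\langle\xv_w,\Dm_i\rv_i\rangle\ge(1-\epsilon)\eta E$, and $\hat s_w=0$ otherwise.

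Let $k=\lceil K/\ln K\rceil$. We show by induction that w.o.p., for each $b\in\{0,1\}$, each class has fewer than $k$ wrong decisions among the messages with $s_w=b$. By \eqref{eq:coll}, the remaining messages have $\sum s_w^2=o(k)$. So, by the induction hypothesis, $\sv-\hat\sv$ has support size and squared norm $O(k)$ on the classes below $i$.

Let $U$ be a $k$-subset of class $i$ on which $s_w=b$. The matrix $\EE\Am^\top\Dm_i\Am$ is diagonal, with entries $\eta E$ on class $i$. Hence \eqref{eq:rip} gives, uniformly in $U$,
\[
\langle\xv_U,\Dm_i\rv_i\rangle=(b\eta+o(1))Ek+Z_U,\qquad Z_U=\langle\xv_U,\Dm_i(\rv_i^\circ-b\xv_U)\rangle .
\]
Given the messages, the two vectors in $Z_U$ are independent.

If $b=0$ and all decisions in $U$ are wrong, then $Z_U\ge(1-2\epsilon)\eta Ek$. By \eqref{eq:subg}, this and \eqref{eq:resid} occur together with probability at most $M^{-k((1-2\epsilon)^2\eta q-o(1))}$. There are at most $\binom Mk=M^{k(1-\theta+o(1))}$ sets $U$, so \eqref{eq:margin} excludes all of them w.o.p.

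If $b=1$ and all decisions in $U$ are wrong, then $Z_U\le-\epsilon\eta Ek/2$. Under \eqref{eq:rip} and \eqref{eq:resid}, the second vector in $Z_U$ has energy $O(n)$. By \eqref{eq:subg}, these two events occur together with probability at most $e^{-cEk}\le e^{-c'K}$. There are at most $\binom Kk=e^{o(K)}$ such sets. This completes the induction.

\emph{Refinement.} Let $f$ equal $0$ on $(-\infty,1-2\epsilon]$ and $j$ on $[j-\epsilon,j+\epsilon]$ for $j=1,2,\dots$, with linear interpolation in between. It is $1/\epsilon$-Lipschitz. Starting from the estimate above, repeat
\[
\vv\leftarrow\hat\sv+\Am^\top(\yv-\Am\hat\sv)/E,\qquad\hat\sv\leftarrow f(\vv)
\]
$\lceil2\log_2K\rceil$ times, with $f$ applied componentwise. Put $\vv^*=\sv+\Am^\top\zv/E$, $\Delta=\Am^\top\Am/E-\mathbf I$ and $\dv=\sv-\hat\sv$. Then $\vv=\vv^*+\Delta\dv$, and one step maps $\dv$ to
\[
\Theta(\dv)=\sv-f(\vv^*+\Delta\dv).
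\]

Let $G_w$ be $\langle\zv,\gv_w\rangle$ divided by the norm of $\zv$ on the window of $w$. Conditioning on $\zv$ shows that these variables are iid $\mathcal N(0,1)$. Concentration of the norms gives w.o.p.
\begin{equation}\label{eq:oracle}
\max_w|G_w|\le\ln K,\qquad\max_w|av_w^*-as_w-G_w|\le K^{-1/3}.
\end{equation}
Call $w$ unsafe if $f$ is not identically $s_w$ on $[v_w^*-\epsilon/2,v_w^*+\epsilon/2]$. This requires either $s_w=0$ and $G_w>(1-3\epsilon)a$, or $s_w>0$ and $|G_w|>\epsilon a/3$. By \eqref{eq:margin} and Chernoff's bound, w.o.p.\ at most $K^{1-2c_0}$ messages are unsafe, for some $c_0\in(0,1/2)$. With $k_0=\lceil K^{1-c_0}\rceil$, it follows that $\|\Theta(0)\|^2=o(k_0)$.

For $k_0\le k=o(K)$, let $\mathcal D_k$ be the closed set of $k$-sparse vectors with $\|\dv\|^2\le k$. By \eqref{eq:rip}, if $\dv$ is $2k$-sparse, any $2k$ entries of $\Delta\dv$ have norm at most $C\sqrt{k/K}\|\dv\|$. For $\dv\in\mathcal D_k$, fewer than $k/2$ entries of $\Delta\dv$ therefore exceed $\epsilon/2$ in modulus, and so $\Theta(\dv)$ is $k$-sparse. The same bound now gives $\|\Theta(\dv)-\Theta(\dv')\|\le\frac12\|\dv-\dv'\|$ on $\mathcal D_k$. Thus $\Theta$ is a contraction of $\mathcal D_k$ into itself.

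Its fixed point $\dv^*$ is unique, so it lies in $\mathcal D_{k_0}$. The initial error lies in $\mathcal D_k$ for some $k=O(K/\ln K)$. Hence the final $\vv$ is within $1/K$ of $\vv^*+\Delta\dv^*$ in every entry.

\emph{Leaving one column out.} Let $\Theta_w$ be $\Theta$ with output coordinate $w$ set to zero. It is also a contraction of $\mathcal D_{k_0}$. Let $\dv^w$ be the limit of its iterates from $0$, or $0$ if they do not converge. These iterates do not involve $\xv_w$, so $\Am\dv^w$ is independent of $\xv_w$.

W.o.p.\ we have $\|\Am\dv^w\|^2\le2Ek_0$. By \eqref{eq:subg}, it follows that w.o.p.
\[
|(\Delta\dv^w)_w|=|\langle\xv_w,\Am\dv^w\rangle|/E\le K^{-c_0/3}\quad\text{for all }w.
\]
Comparing the two fixed point equations gives $\|\dv^*-\dv^w\|\le2|d_w^*|$. The Lipschitz property and \eqref{eq:oracle} give $|d_w^*|\le(\ln K+|(\Delta\dv^*)_w|)/\epsilon$. Using \eqref{eq:rip} once more,
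\[
|(\Delta\dv^*)_w|\le K^{-c_0/3}+CK^{-c_0/2}\big(\ln K+|(\Delta\dv^*)_w|\big).
\]
So $\|\Delta\dv^*\|_\infty=O(K^{-c_0/3})$. Together with \eqref{eq:oracle}, this proves the theorem.
\end{proof}

For the converse we need to know that negative correlations hardly raise a Gaussian maximum. An exact comparison of this kind is proved in \cite{Mul}. The following approximate form suffices here and has a short direct proof. Let $\psi(\lambda)=\lambda-1+e^{-\lambda}$.

\begin{lemma}\label{lem:max}
Let $X_1,\dots,X_M$ be jointly Gaussian, each $\mathcal N(0,1)$. Let $U_t$ be the number of them that exceed $t\ge2$, and let $\lambda=MQ(t)$. For $0<\delta\le1/2$,
\[
\EE(U_t-1)_+\ge\psi(\lambda)-\delta\lambda^2-\lambda e^{-\delta t^2/4}.
\]
\end{lemma}
\begin{proof}
We have $\EE(U_t-1)_+=\lambda-1+\PP(U_t=0)$. Write $X=\sqrt{1-\delta}\,X'+\sqrt\delta\,X''$ with independent copies $X',X''$ of the vector $X$. Given $X'$, let $p_i$ be the probability that $X_i>t$, and $p_{ij}$ the probability that both $X_i$ and $X_j$ exceed $t$.

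Interpolate linearly between independence and the correlations $\rho_{ij}$ of $X''$. By Plackett's identity \cite{Pla}, the derivative of an orthant probability with respect to one correlation is the bivariate density at the two thresholds times a conditional probability. Hence
\[
\PP(U_t=0\mid X')\ge\prod_i(1-p_i)-\sum_{i<j:\ \rho_{ij}<0}(p_ip_j-p_{ij}).
\]
Let $\Gamma(\rho)$ be the probability that two standard normals of correlation $\rho$ both exceed $t$. The product is at least $e^{-\sum p_i}-\sum p_i^2$. By Jensen's inequality its mean is at least $e^{-\lambda}-M\Gamma(1-\delta)$. Moreover,
\[
\Gamma(1-\delta)\le Q\big(t/\sqrt{1-\delta/2}\big)\le Q(t)e^{-\delta t^2/4}.
\]
For $-1<r<0$ and $x=|r|/(1-|r|)$ we have $\Gamma'(r)=\phi(t)^2e^{-t^2x}/\sqrt{1-r^2}$. Thus $|r|\Gamma'(r)\le\phi(t)^2xe^{-t^2x}\le\phi(t)^2/(et^2)$. Each term of the sum therefore has mean
\[
\Gamma((1-\delta)\rho_{ij})-\Gamma(\rho_{ij})\le\frac{\phi(t)^2}{et^2}\ln\frac1{1-\delta}\le\delta Q(t)^2 .\qedhere
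\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We may assume that the decoder is deterministic. We may also assume $\|\xv_w\|^2=E$ for all $w$, by giving each codeword an extra coordinate of its own, which the decoder ignores.

\emph{Case (a).} We show that knowing the number of users is worth little. Let $\nu=(K/M)e^{a\tau-E/2}$. Both $\tau$ and $a-\tau$ are of order $a$, so $\nu MQ(\tau)=\Theta(K\Pi_2)$. In particular, $\nu=O(1)$ and $\nu D_0=O(K\Pi_2)$. Charge a list $g$ the loss $|\Wc\setminus g|+\nu|g\setminus\Wc|$. Since $|g\setminus\Wc|\le K-|\Wc|+N$, the given decoder has expected loss at most $(1+\nu)KP_e+\nu D_0$.

Now let the number $k$ of users be Poisson with mean $K-K^{2/3}$, so that the $s_w$ are independent. W.o.p., $K-2K^{2/3}\le k\le K$. A receiver who knows $k$ can add $K-k$ simulated users, run the decoder, and delete the simulated messages from the list. Collisions with real messages add at most $2K^{5/3}/M$ to the expected loss. This is $o(K\Pi_2)$ because $\gamma\le1-\theta$.

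Let $I_w$ be the indicator of $s_w>0$, and put
\[
\pi_w=\PP(I_w=1\mid\yv,I_{<w}),\qquad\pi'_w=\PP(I_w=1\mid\yv,I_{<w},k),\qquad r(\pi)=\min\{\pi,\nu(1-\pi)\}.
\]
As $r$ is the Bayes risk of one coordinate, the receiver just described shows that
\begin{equation}\label{eq:up}
\sum_w\EE r(\pi_w')\le(1+\nu)KP_e+\nu D_0+o(K\Pi_2).
\end{equation}
Without knowledge of $k$, revealing all $s_{w'}$ with $w'\ne w$ leaves a scalar Gaussian test. Thus
\begin{equation}\label{eq:low}
\sum_w\EE r(\pi_w)\ge(1-o(1))\int\min\{K\phi(t-a),\nu M\phi(t)\}\,dt=(1-o(1))\big[(1+\nu)K\Pi_2+\nu D_0\big].
\end{equation}
The squared Hellinger distance is at most the binary divergence $d(\cdot\|\cdot)$. By the chain rule,
\[
\sum_w\EE\Big(\sqrt{r(\pi_w)}-\sqrt{r(\pi'_w)}\Big)^2\le C\sum_w\EE\,d(\pi'_w\|\pi_w)=C\,I(I_1,\dots,I_M;k\mid\yv)=O(\ln K).
\]
This is $o(K\Pi_2)$. By the triangle inequality in $L^2$, the left side of \eqref{eq:up} is at least $1-o(1)$ times that of \eqref{eq:low}. Hence $P_e\ge(1-o(1))\Pi_2$.

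\emph{Cases (b) and (c).} We reduce the problem to one user with list size $D_1$. In case (b), fix $\delta>0$ and set $D_1=\lceil(1+2\delta)D_0\rceil$ and $\tau_1=Q^{-1}(D_1/M)$. In case (c), set $D_1=1$ and $\tau_1=t_0+\sqrt a$, where $t_0=\max\{\sqrt{2\ln M},a/2\}$. Put $u=\tau_1/a$. In both cases
\begin{equation}\label{eq:u}
0<\lim u<u_A,\qquad\Pi=e^{-(1-u)^2E/2+o(E)} .
\end{equation}

Given the noise and the messages, mark each user $k$ independently with probability
\[
\min\{1,\exp(-(1-u)E-\langle\zv,\xv_{W_k}\rangle)\}.
\]
This probability is at most
\begin{equation}\label{eq:mark}
e^{-(1-u)^2E/2}\cdot\exp\big(-(1-u)\langle\zv,\xv_{W_k}\rangle-(1-u)^2E/2\big).
\end{equation}
Let $\mathcal M$ be the event that user 1 is marked, and let $V$ be the number of other marked users. Either $N$ is at least the number of marked users, or we bound it below by the number of marked users who are missed. By symmetry,
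\[
P_e\ge\PP(\mathcal M)-\PP(\mathcal M,\ W_1\in g,\ N\le V).
\]

Put $g'=g\setminus\{W_2,\dots,W_K\}$ and $D=K-|\{W_2,\dots,W_K\}|$. Then $|g'|\le D+N$. Let $\Ac_0$ be the event that $W_1$ collides, or that $D$ exceeds $(1+\delta)D_0$ in case (b) or $1$ in case (c). Its probability is at most $e^{-cE}$. Outside $\Ac_0$, the event $\{W_1\in g,\ N\le V\}$ implies one of
\[
\Ac_1=\{W_1\in g',\ |g'|\le D_1\},\qquad\Ac_2=\{W_1\in g',\ |g'|\le CV\},
\]
where $C$ may depend on $\delta$.

We first show that $\Ac_0$ and $\Ac_2$ are negligible. Let $\tilde\PP$ be the law under which $\zv=\zv_0-(1-u)\xv_{W_1}$, with $\zv_0$ standard Gaussian and independent of the messages. The second factor in \eqref{eq:mark}, for $k=1$, is the density of this law. So
\[
\PP(\mathcal M\cap\Ac_j)\le e^{-(1-u)^2E/2}\,\tilde\PP(\Ac_j).
\]
The messages keep their law. By \eqref{eq:u}, it therefore suffices to prove $\tilde\PP(\Ac_2)\le e^{-cE}$. The reason will be that noise which marks many other users also leaves user 1 with many more competitors.

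For $0<b<1$ and a standard Gaussian vector $\zv'$ independent of $W_1$, consider the observation $\yv_b=b\xv_{W_1}+\zv'$. Its log-likelihood ratio against pure noise and the posterior probability of the true message are
\[
\ell_b(\zv')=\ln\frac1M\sum_we^{b\langle\yv_b,\xv_w\rangle-b^2E/2},\qquad
\pi_b(\zv')=\frac1M\,e^{b^2E/2+b\langle\zv',\xv_{W_1}\rangle-\ell_b(\zv')} .
\]
Write $Y\preceq Y'$ if, for every $\epsilon>0$, the event $Y>Y'+\epsilon E$ has probability exponentially small in $E$. The term $\langle\zv',\xv_{W_1}\rangle$ is negligible in this sense.

For $b\le b'$, couple the observations so that $\yv_b$ is $(b/b')\yv_{b'}$ plus independent Gaussian noise. Then $\EE e^{\ell_b-\ell_{b'}}=1$ and $\EE[\pi_b/\pi_{b'}]=1$. Markov's inequality gives
\[
\ell_b\preceq\ell_{b'}\preceq\ell_b+(b'^2-b^2)E/2 .
\]
Given $W_1$, each $\ell_b$ is an $a$-Lipschitz function of its noise. By Gaussian concentration it is within $\epsilon E$ of its conditional mean, outside an exponentially unlikely event. The two relations therefore hold for \emph{every} coupling of the noises. In particular,
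\begin{equation}\label{eq:ell}
\ell_{1-u}(-\zv_0)\preceq\ell_u(\zv_0)+(1-2u)_+E/2 .
\end{equation}

Under $\tilde\PP$ we have $-\zv=(1-u)\xv_{W_1}-\zv_0$. Averaging \eqref{eq:mark} over $W_k$, $k\ge2$, and applying Markov's inequality gives
\[
\ln V\preceq\ln K-(1-u)^2E/2+\ell_{1-u}(-\zv_0).
\]
With \eqref{eq:ell} we obtain
\[
\ln\big(V\pi_u(\zv_0)\big)\preceq\ln(K/M)+(2u-1)_+E/2\le-2cE ,
\]
where the last step uses $\lim u<u_A$. Up to an exponentially unlikely event, $\Ac_2$ thus implies $W_1\in g'$ and $|g'|\pi_u(\zv_0)\le e^{-cE}$. But $g'$ is a function of $u\xv_{W_1}+\zv_0$ and $W_2,\dots,W_K$, and $\pi_u(\zv_0)$ is the posterior probability of $W_1$ given these variables. Summing the posterior over $g'$ bounds the probability of this last event by $e^{-cE}$, as required.

It remains to treat $\Ac_1$. Given $W_2,\dots,W_K$, change the law of $\xv_{W_1}+\zv$ to that of a standard Gaussian vector $\zv'$. Put $X_w=\langle\zv',\xv_w\rangle/a$. The likelihood ratio of message $w$ times its marking probability is
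\[
e^{-E/2}e^{a\min\{X_w,\tau_1\}}=ae^{-E/2}\int_{-\infty}^{\tau_1}e^{at}\,\mathbf 1\{X_w>t\}\,dt .
\]
Let $U_t$ count the $w$ with $X_w>t$. A list of size at most $D_1$ omits at least $(U_t-D_1)_+$ of them. Collecting the bounds, we get
\begin{equation}\label{eq:level}
P_e\ge\frac aMe^{-E/2}\int_{-\infty}^{\tau_1}e^{at}\,\EE(U_t-D_1)_+\,dt-o(\Pi).
\end{equation}

In case (b), use $\EE(U_t-D_1)_+\ge M(Q(t)-Q(\tau_1))$ and integrate by parts. This gives $P_e\ge Q(a-\tau_1)-o(\Pi_2)$. Since $Q(\tau_1)\sim(1+2\delta)Q(\tau)$, \eqref{eq:tail} gives $\tau-\tau_1=O(\delta/a)$ and $Q(a-\tau_1)\ge e^{-O(\delta)}\Pi_2$. Let $\delta\to0$.

In case (c), write $\lambda=MQ(t)$. As $q\le4$, we have $\lambda\ge e^{-o(E)}$ for $t\le\tau_1$. If $\lambda\ge C$, then $\EE(U_t-1)_+\ge\lambda-1\ge(1-1/C)\psi(\lambda)$. If $\lambda\le C$, then $t=\Theta(a)$ and $\psi(\lambda)\ge c\lambda^2$, and we apply Lemma \ref{lem:max} with arbitrarily small fixed $\delta$. Hence $\EE(U_t-1)_+\ge(1-o(1))\psi(\lambda)$ uniformly in $t\le\tau_1$.

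The same change of measure for orthogonal signals gives
\[
\Pi_1=\frac aMe^{-E/2}\int_{\RR}e^{at}\big[\lambda-1+(1-Q(t))^M\big]dt\le\frac aMe^{-E/2}\int_{\RR}e^{at}\psi(\lambda)\,dt .
\]
Let $\lambda_0=MQ(t_0)\le1$. The interval $[t_0-1/a,t_0]$ contributes at least $ce^{at_0}\lambda_0^2/a$ to the last integral. For $t\ge t_0$, the integrand is at most $e^{at_0}\lambda_0^2e^{-(t-t_0)^2}$, by $\psi(\lambda)\le\lambda^2$, \eqref{eq:tail} and $2t_0\ge a$. So the range $t>\tau_1$ is negligible, and \eqref{eq:level} gives $P_e\ge(1-o(1))\Pi_1$.

\emph{Case (d).} We prove $P_e\ge(1-o(1))\Pi_0$, where $\Pi_0=MQ(a/\sqrt2)\ge\Pi_1$. Let $Q_{ww'}=Q(\|\xv_w-\xv_{w'}\|/2)$ and fix a large $C$. Go through the unordered pairs in order of decreasing $Q_{ww'}$. Give each pair the largest weight $b_{ww'}\in[0,1]$ that keeps every load $\sum_{w'}b_{ww'}Q_{ww'}$ at most $C\Pi_0$. We claim that
\begin{equation}\label{eq:load}
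\frac1M\sum_w\sum_{w'\ne w}b_{ww'}Q_{ww'}\ge\big((1-1/C)^2-o(1)\big)\Pi_0 .
\end{equation}
This is clear if at least $M/C$ loads reach the cap. Otherwise more than $(1-1/C)M$ messages stay below it, and all pairs among them have weight one. Their mean squared distance is at most $2E(1+O(1/M))$. The claim then follows from the convexity of $x\mapsto Q(\sqrt x/2)$.

Let $\Bc_{ww'}$ be the set of $\zv$ for which the projection of $\zv-(\xv_{w'}-\xv_w)/2$ onto the span of $\xv_w,\xv_{w'}$ has norm at most $\sqrt a$. We show that these sets hardly overlap. For distinct $w,w',w''$, index the pairs $ww'$, $ww''$, $w'w''$ by $1,2,3$, and let $d_1,d_2,d_3$ be their distances. Put $\uv=(\xv_{w'}-\xv_w+\xv_{w''})/2$. On $\Bc_{ww'}\cap\Bc_{ww''}$,
\[
\langle\zv,\uv\rangle\ge\frac{d_1^2}4+\frac{d_2^2}8-o(E),\qquad\text{while}\qquad\frac{\|\uv\|^2}2=\frac{E+d_1^2+d_2^2-d_3^2}8 .
\]
Chernoff's bound, and the same bound with $w'$ and $w''$ exchanged, give
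\[
\PP(\Bc_{ww'}\cap\Bc_{ww''})\le e^{E/8+o(E)}\min\{Q_1,Q_2\}\,Q_3 .
\]
If $Q_3>\max\{Q_1,Q_2\}$ and $b_1b_2>0$, the greedy order forces $b_3=1$. In all cases, therefore, $b_1b_2\min\{Q_1,Q_2\}Q_3\le b_1Q_1(b_2Q_2+b_3Q_3)$. Summing over $w''$ and using $q>4$,
\begin{equation}\label{eq:overlap}
\sum_{w''}b_{ww'}b_{ww''}\PP(\Bc_{ww'}\cap\Bc_{ww''})\le2C\Pi_0e^{E/8+o(E)}\,b_{ww'}Q_{ww'}=o(1)\,b_{ww'}Q_{ww'} .
\end{equation}

Since $\theta<1/2$, we may condition on distinct messages, at the cost of a factor $1-o(1)$. Then $\Wc$ is a uniform $K$-set, and $g$ differs from it in at most $2N$ messages. Let $p_\Wc$ be the density of $\yv$ given $\Wc$. Testing whether $w\in\Wc$, for each $w$, gives
\begin{equation}\label{eq:test}
2\,\EE N\ge\binom MK^{-1}\sum_w\int\min\Big\{\sum_{\Wc\ni w}p_\Wc(\yv),\sum_{\Wc\not\ni w}p_\Wc(\yv)\Big\}d\yv .
\end{equation}

Fix $w$, and select each $w'$ independently with probability $b_{ww'}$. Let $T$ range over the $(K-1)$-sets that avoid $w$ and $w'$. For given $\yv$, link $\Wc=T\cup\{w\}$ to $\Wc'=T\cup\{w'\}$ if $w'$ is selected and $\yv-\xv_\Wc\in\Bc_{ww'}$. The last condition is equivalent to $\xv_{\Wc'}-\yv\in\Bc_{ww'}$. Delete every link that shares an end with another link. What remains is a matching, so the integrand in \eqref{eq:test} is at least the sum of $\min\{p_\Wc,p_{\Wc'}\}$ over the remaining links.

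For fixed $T$ and $w'$, the integral of this minimum over all $\yv$ is $2Q_{ww'}$. By \eqref{eq:tail}, restricting to $\Bc_{ww'}$ loses only a fraction $O(e^{-a/8})$. Deletions at either end remove an expected mass of at most the left side of \eqref{eq:overlap}. To see this, bound the minimum by the density of that end. Each pair $(T,w')$ thus contributes at least $(2-o(1))b_{ww'}Q_{ww'}$ in expectation.

There are $\binom{M-2}{K-1}\sim\frac KM\binom MK$ choices of $T$. Hence $P_e$ is at least $1-o(1)$ times the left side of \eqref{eq:load}. Letting $C\to\infty$ finishes the proof.
\end{proof}

\section{Conclusion}
Below capacity, and apart from the exceptions in Theorem \ref{thm:main}, unsourced SPARCs have asymptotically the same per-user error probability as the best code of the same energy with unlimited bandwidth. Three questions remain open. On the critical curve we have only the exponent when $\theta<1/2$, and no matching bounds on the ray $\theta=1/2$. When $B$ is not $o(K_a)$, we again have only the exponent. Finally, for $\theta=0$ the optimum is attained here by joint maximum-likelihood decoding, and we do not know whether a polynomial-time decoder can attain it.

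\end{document}
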